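# Polynomial birth-death distribution approximation of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown & Xia (2001) proposed polynomial birth-death (PBD) distributions as a way of obtaining higher order approximations by probability distributions instead of signed measures. They, and Xia & Zhang (2009), treated two parameters. We treat any number $r\ge2$. For every sum of independent indicators, with success probabilities $p_i$ and variance $\sigma^2$, we construct a possibly translated PBD distribution with constant birth rate and $r$ coefficients in its death rate, whose total variation error is at most
$$C^r\Big(\sum_i p_i^{r+1}\Big)\min\{1,r/\sigma^2\}^{(r+1)/2}.$$
The Wasserstein error is at most $1+\sigma$ times this bound, and $C$ is an absolute constant. Up to the value of $C$, no approximation with $r$ continuously chosen parameters does better in the worst case, even if signed measures are allowed. The upper bounds extend to dependent summands under conditions on the cumulants.

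## 1. Introduction and the main results.

Let $W$ be a sum of independent indicators with success probabilities $p_1,\dots,p_n$, so that $\mathcal L(W)$ is a Poisson binomial distribution. Write $\lambda_j=\sum_ip_i^j$, $\lambda=\lambda_1$, $\theta_j=\lambda_j/\lambda$ and $\sigma^2=\operatorname{Var}W$. The law of small numbers replaces $\mathcal L(W)$ by a Poisson distribution. By Barbour & Hall (1984), the total variation error has exact order $\lambda_2/\max\{1,\lambda\}$, so adding more summands does not reduce it. For rare events, errors of any order in $1/\sigma$ are available from the signed compound Poisson measures of Kornya (1983) and Presman (1983) [see Barbour & Čekanavičius (2002) and Zacharovas & Hwang (2010)]. The price is that the approximation has negative masses.

Brown & Xia (2001) put forward the equilibrium laws of birth-death processes with polynomial rates as an alternative. For rare events, a constant birth rate and a quadratic death rate gave them total variation error of order $\theta_3/\sqrt\lambda$. Xia & Zhang (2009) obtained the order $\theta_3+\theta_2^2$ in Wasserstein distance for the same family. Other families with two or three parameters were studied by Peköz, Röllin, Čekanavičius & Shwartz (2009), Skipper (2012) and Su & Wang (2023). Probability distributions of higher accuracy can be produced by removing the negative part of a signed expansion [Méliot, Nikeghbali & Visentin (2022)], or by passing to another Poisson binomial law with the same first moments [Daskalakis & Papadimitriou (2015)]. Neither construction gives birth and death rates of controlled degree. To our knowledge, no PBD bound beyond two parameters was known.

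We show that PBD approximation works at every order, and that it uses its parameters as efficiently as any method can. For independent summands these are Theorems 1.5 and 1.6. They rest on two general theorems which do not assume independence.

For signed measures $P,Q$ of total mass one on $\mathbb Z$, put
$$d_{TV}(P,Q)=\tfrac12\sum_k|P_k-Q_k|,\qquad d_W(P,Q)=\sup_f\Big|\sum_kf(k)(P_k-Q_k)\Big|,$$
where $f$ ranges over the 1-Lipschitz functions. We handle both distances together through
$$d_s=d_{TV}+d_W/s,\qquad s\ge1.$$
The letters $C$ and $c$ denote positive absolute constants which may change from line to line. In particular, they do not depend on $r$. The constant $c_0$ is absolute, fixed and sufficiently small. We write $a\wedge b=\min\{a,b\}$, $(k)_j=k(k-1)\cdots(k-j+1)$ and $\Delta g(k)=g(k+1)-g(k)$.

Let $\mathcal P_r$ be the set of distributions $\pi$ whose support is a finite integer interval $\{m_0,\dots,m\}$ and which satisfy
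$$\pi_{k-1}=\beta(k)\pi_k,\qquad m_0<k\le m,\tag{1.1}$$
for a polynomial $\beta$ such that either

* (i) $m_0=0$, $\beta(0)=0$ and $\deg\beta\le r$; or
* (ii) $\deg\beta\le r-1$.

In both cases $\beta$ has $r$ free coefficients, and $\pi$ is the equilibrium of the process with birth rate $1$ and death rate $\beta(k)$, with jumps out of the interval suppressed. For $r=1,2$, the rates in (i) have the form of the Poisson rates and of those used by Brown & Xia. The rates $(m-k)(k+1-m_0)$ and $(m+1-k)(k-m_0)\beta(k)$ have the same equilibrium and vanish at the appropriate end points. Hence each member of $\mathcal P_r$ is a PBD distribution in the strict sense, translated by $m_0$.

Our first theorem turns a signed compound Poisson measure into a PBD distribution, with an explicit death rate. The error is measured by
$$\mathcal E_r(\lambda,\varepsilon)=\lambda\varepsilon^r\Big(1\wedge\frac r\lambda\Big)^{(r+1)/2}.$$

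**Theorem 1.1.** *Let $\lambda>0$, $0<\varepsilon\le c_0$ and $1\le r\le c_0\lambda/\varepsilon$. Let $\nu$ be the signed measure on $\mathbb Z_+$ with generating function*
$$G(z)=\exp\Big\{\sum_{j\ge1}a_j(z-1)^j\Big\},\qquad a_1=\lambda,\quad a_j\in\mathbb R,\quad|a_j|\le\lambda\varepsilon^{j-1}.\tag{1.2}$$
*Put $m=\lfloor10^{-5}\lambda/\varepsilon\rfloor$. Put $k_0=0$ if $\lambda\le r$, and $k_0=\lfloor\lambda\rfloor$ otherwise. Then $\nu_0,\dots,\nu_m$ are positive, and the polynomial of degree at most $r$ defined by*
$$\beta(0)=0,\qquad\beta(k)=\nu_{k-1}/\nu_k\quad(k_0<k\le k_0+r)$$
*is strictly increasing on $\{0,\dots,m\}$. The corresponding $\pi\in\mathcal P_r$ on $\{0,\dots,m\}$ satisfies*
$$d_{1+\sqrt\lambda}(\nu,\pi)\le C^r\mathcal E_r(\lambda,\varepsilon),\tag{1.3}$$
$$\Big|\log\frac{\pi_k}{\nu_k}\Big|\le\Big(\frac{C\varepsilon}\lambda\Big)^r\big(|k-\lambda|+r+\sqrt{r\lambda}\big)^{r+1},\qquad0\le k\le m.\tag{1.4}$$
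*The bound (1.3) also holds for $d_{1+\sqrt\lambda}(\mathcal L(W),\pi)$ whenever $W$ is a $\mathbb Z_+$-valued variable whose generating function converges for $|z|\le5$ and satisfies*
$$\Big|\frac{\mathbb E(1+u)^W}{G(1+u)}-1\Big|\le\exp\{2\lambda\varepsilon^r|2u|^{r+1}\}-1,\qquad|u|\le4.\tag{1.5}$$

When $\nu$ is the law of a random variable, $j!\,a_j$ is its $j$th factorial cumulant, and $\varepsilon$ measures the rarity of the events being counted. Recall that in a *dependency graph*, any two disjoint sets of vertices with no edge between them carry independent families of variables.

**Corollary 1.2.** *(a) Suppose that $\mathbb Ez^W$ has the form (1.2), with $\varepsilon\le c_0$ and $r\le c_0\lambda/\varepsilon$. Then some $\pi\in\mathcal P_r$, determined by $\varepsilon$ and the first $r$ factorial cumulants of $W$, satisfies*
$$d_{1+\sqrt\lambda}(\mathcal L(W),\pi)\le C^r\mathcal E_r(\lambda,\varepsilon).$$

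*(b) Let $W$ be a finite sum of indicators $X_i$ with $p_i=\mathbb EX_i\le p$, having a dependency graph of maximal degree at most $D-1$. Suppose that $\mathbb E\prod_{j\in A}X_j\le p_i\,p^{|A|-1}$ for every connected set $A$ and every $i\in A$. Then $\mathbb Ez^W$ has the form (1.2) with $\varepsilon=96Dp$.*

For example, (b) applies with $D=2k-1$ to the number of $k$-runs in independent trials with success probability $p$.

The second theorem does not require the events to be rare. It uses the cumulant condition of Statulevičius (1966).

**Theorem 1.3.** *Let $W$ be integer-valued, with variance $\sigma^2$ and cumulants satisfying $|\kappa_j|\le j!\,\sigma^2B^{j-2}$ for all $j\ge3$, where $B\ge1$. Put*
$$S=\max\{|\mathbb Ee^{itW}|:\ 1/(200B)\le|t|\le\pi\}.$$
*If $2\le r\le c_0\sigma^2/B^2$, then some $\pi\in\mathcal P_r$, determined by $B$ and $\kappa_1,\dots,\kappa_r$, satisfies*
$$d_{1+\sigma}(\mathcal L(W),\pi)\le\Big(\frac{CB\sqrt r}{\sigma}\Big)^{r-1}+C\sigma^2S.\tag{1.6}$$

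**Remark 1.4.** Suppose that $W$ is a sum of $n$ variables bounded by $1$, with a dependency graph of maximal degree at most $D-1$. Féray, Méliot & Nikeghbali (2016, Chapter 9) proved that $|\kappa_j|\le2^{j-1}j^{j-2}nD^{j-1}$. Since $\sigma^2\le nD$, the cumulant condition then holds with $B=(2e)^3nD^2/\sigma^2$. A term such as $S$ is to be expected, because cumulant bounds do not prevent $W$ from being always even.

For independent indicators, the two theorems combine into a bound with no conditions.

**Theorem 1.5.** *For every $r\ge2$ and all $p_1,\dots,p_n\in[0,1]$, there is $\pi\in\mathcal P_r$ such that*
$$d_{TV}(\mathcal L(W),\pi)+\frac{d_W(\mathcal L(W),\pi)}{1+\sigma}\le C^r(\lambda_{r+1}\wedge\sigma^2)\Big(1\wedge\frac r{\sigma^2}\Big)^{(r+1)/2}.\tag{1.7}$$

For fixed $r$ and $\sigma^2\asymp\lambda\ge1$, the Wasserstein error is $O(\theta_{r+1}\lambda^{1-r/2})$. The case $r=2$ recovers the order found by Xia & Zhang. From $r=3$ on, this error tends to zero as $\sigma\to\infty$, even when the $p_i$ do not.

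**Proof.** We may assume that $\sigma>0$. Put $\varepsilon=\theta_{r+1}^{1/r}$. Jensen's inequality gives $\lambda_j\le\lambda\varepsilon^{j-1}$ for $j\le r+1$. If $\varepsilon\le c_0$, then $\lambda_{r+1}\le\lambda/2\le\sigma^2\le\lambda$, so in the first two cases below it suffices to obtain the bound $C^r\mathcal E_r(\lambda,\varepsilon)$.

*Case 1: $\varepsilon\le c_0$ and $r\le c_0\lambda/\varepsilon$.* Take $a_j=(-1)^{j-1}\lambda_j/j$ for $j\le r$ and $a_j=0$ for $j>r$. This is the Kornya–Presman measure. We have
$$\frac{\mathbb E(1+u)^W}{G(1+u)}=\prod_iH(-p_iu),\qquad H(z)=(1-z)\exp\Big\{\sum_{j=1}^r\frac{z^j}j\Big\}.$$
Put $y=|2z|^{r+1}$. If $|z|\le1/2$, then $|\log H(z)|\le2y$. If $|z|>1/2$, then $y>1$ and $|z|^j\le2^{-j}y$ for $j\le r$, so $|H(z)|\le e^{1.2y}\le e^{2y}-2$. In both cases $|H(z)-1|\le e^{2y}-1$. Since $|\prod H_i-1|\le\prod(1+|H_i-1|)-1$, condition (1.5) holds and Theorem 1.1 applies.

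*Case 2: $\varepsilon\le c_0$ and $r>c_0\lambda/\varepsilon$.* Here $\lambda<r$. By interpolation, $\mathcal P_r$ contains every law whose support is an interval of at most $r+1$ integers. We may therefore take $\pi=\mathcal L(W\mid W\le r)$. This law is stochastically smaller than $\mathcal L(W)$, so
$$d_{TV}\le d_W=\mathbb EW-\mathbb E(W\mid W\le r)\le\mathbb E[W;W>r]\le\frac{\lambda^{r+1}}{r!}\le\lambda\Big(\frac{e\varepsilon}{c_0}\Big)^r.\tag{1.8}$$

*Case 3: $\varepsilon>c_0$.* Now $\lambda_{r+1}\ge c_0^r\sigma^2$, so it suffices to obtain the bound $C^r\sigma^2(1\wedge r/\sigma^2)^{(r+1)/2}$. If $\sigma^2<r/c_0$, take the point mass at an integer $l$ nearest to $\lambda$. Then $d_{TV}\le d_W\le\mathbb E(W-l)^2\le2\sigma^2$.

If $\sigma^2\ge r/c_0$, we use Theorem 1.3. Put $q_i=1-p_i$. For $|w|\le1$ we have $|q_i+p_ie^w|\ge\cos(1/2)(q_i+p_ie^{\operatorname{Re}w})$. The second derivative $\sum_ip_iq_ie^w/(q_i+p_ie^w)^2$ of the cumulant generating function therefore has modulus at most $4\sigma^2$ on this disc. Cauchy's estimate gives $|\kappa_j|\le4(j-2)!\,\sigma^2$, so we may take $B=1$. Finally, $|\mathbb Ee^{itW}|\le e^{-\sigma^2(1-\cos t)}$, whence $S\le e^{-c\sigma^2}\le(Cr/\sigma^2)^{(r+1)/2}$. ∎

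To express optimality, we call a *scheme with $r$ parameters* on the cube $[p/2,p]^n$ a continuous map $\Theta:[p/2,p]^n\to\mathbb R^r$, together with an arbitrary assignment of a signed measure $\Pi_\vartheta$ of total mass one to each $\vartheta\in\mathbb R^r$. The scheme approximates the Poisson binomial law $P_{\mathbf p}$ with parameters $\mathbf p=(p_1,\dots,p_n)$ by $\Pi_{\Theta(\mathbf p)}$. Every method that uses only the first $r$ moments is such a scheme.

**Theorem 1.6.** *Let $1\le r<n$ and $0<p\le1/2$. Every scheme with $r$ parameters on $[p/2,p]^n$ satisfies*
$$\sup_{\mathbf p}d_{TV}(P_{\mathbf p},\Pi_{\Theta(\mathbf p)})\ge c^r\mathcal E_r(np,p),\qquad\sup_{\mathbf p}d_W(P_{\mathbf p},\Pi_{\Theta(\mathbf p)})\ge c^r(1+\sqrt{np})\,\mathcal E_r(np,p).\tag{1.9}$$
*For $r\ge2$ there is a scheme with values in $\mathcal P_r$ for which both inequalities are reversed, with $C$ in place of $c$.*

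**Corollary 1.7.** *For $r\ge2$, every Poisson binomial distribution is within $2e^{-cr}$ of $\mathcal P_r$ in total variation. On $[1/4,1/2]^{2r}$, every scheme with $r$ parameters has worst-case error at least $e^{-Cr}$.*

**Proof.** If $\sigma^2\ge Cr$ with $C$ large, use (1.7). Otherwise take $\pi=\mathcal L(W\mid|W-\lambda|\le r/2)\in\mathcal P_r$ and apply Bernstein's inequality. The second assertion is (1.9) with $p=1/2$ and $n=2r$. ∎

**Remark 1.8.** The death rate in Theorem 1.1 is increasing, so it meets the monotonicity condition (C4) under which Brown & Xia (2001) bound the Stein factors. The estimate (1.4) also controls large deviations. For instance, if $\nu=\mathcal L(W)$ and $\lambda\ge r$, then $\pi_0$ equals $\mathbb P(W=0)$ up to a factor $\exp\{\pm\lambda(C\varepsilon)^r\}$. We have made no attempt to obtain good numerical constants, and for $r=2$ the explicit bounds of the earlier papers are preferable in practice.

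## 2. The proofs.

By (1.1), our task is to show that the ratio of consecutive masses is nearly a polynomial. We do this directly, without solving Stein's equation.

In subsections 2.1 and 2.3, a centre $\mu$ and a scale $s\ge1$ are fixed, and we write
$$x=k-\mu,\qquad\omega_k=1+|x|/s,\qquad\|\nu\|=\sum_k\omega_k|\nu_k|.$$
Then $d_s(P,Q)\le\|P-Q\|$. Suppose that $\nu$ has total mass one and that $\pi=\tilde\pi/Z$ is the normalization of a positive measure $\tilde\pi$. Since $|Z-1|\le\|\tilde\pi-\nu\|$, we have
$$d_s(\nu,\pi)\le(1+\|\pi\|)\,\|\tilde\pi-\nu\|.\tag{2.1}$$
Put $\psi_v(x)=(x^2/v)\wedge|x|$, and note that $\psi_v(x)\ge|x|/s-1$ when $s\ge\sqrt v$.

**Lemma 2.1.** *If $1\le r\le v\le s^2$, then*
$$v^{-1/2}\sum_k\omega_k(|x|+2r)^{r+1}e^{-\psi_v(x)/16}\le C^r(rv)^{(r+1)/2}.$$

**Proof.** Write $\psi=\psi_v(x)$. From $|x|\le\sqrt{v\psi}+\psi$ and $r\le v$, we get $|x|+2r\le3\sqrt{rv}\,(1+\psi/r)$. Also $(1+\psi/r)^{r+1}\le C^re^{\psi/32}$. The remaining sum $v^{-1/2}\sum_k\omega_ke^{-\psi/32}$ is at most $C$, because $\psi\ge|x|/\sqrt v-1$. ∎

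### 2.1. The proof of Theorem 1.1.

Take $\mu=\lambda$, $s=1+\sqrt\lambda$ and $N=\lfloor\lambda/(300\varepsilon)\rfloor$. For $c_0$ small enough,
$$\varepsilon\le\frac1{60},\qquad N\ge\frac\lambda{400\varepsilon},\qquad m\ge\frac{\lambda}{2\cdot10^5\varepsilon},\qquad100(\lambda+r)\le m\le\frac N{250}.\tag{2.2}$$
The constants $C$ in this subsection do not depend on $c_0$.

The main step is the following lemma. Its use of a Newton series in $k$ was suggested by the cluster expansion in the canonical ensemble of Pulvirenti & Tsagkarogiannis (2012).

**Lemma 2.2.** *The masses $\nu_0,\dots,\nu_{N+1}$ are positive, and $\gamma=\nu_1/\nu_0$ lies in $[\lambda/2,2\lambda]$. The function*
$$f(k)=\frac{\gamma\nu_k}{(k+1)\nu_{k+1}},\qquad0\le k\le N,$$
*satisfies $|f-1|\le1/2$ and*
$$|\Delta^jf(k)|\le\tfrac12\,j!\,(2/N)^j\qquad(j\ge1,\ k\ge0,\ k+j\le N/2).\tag{2.3}$$

**Proof.** Write $G'(z)/G(z)=\sum_{j\ge0}\gamma_jz^j$, so that $\gamma_0=\gamma$. By (1.2),
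$$|\gamma-\lambda|\le\lambda\{(1-\varepsilon)^{-2}-1\}\le\lambda/2,$$
and $|G'/G|\le4\lambda$ on the circle $|z|=1/(4\varepsilon)$. Hence $b_j=\gamma_j/\gamma^{j+1}$ satisfies $|b_j|\le8(8\varepsilon/\lambda)^j$.

Comparing coefficients in $G'=(G'/G)G$ gives a recursion of the type of Panjer (1981). It shows that the numbers $F(k)=k!\,\nu_k/(\nu_0\gamma^k)$ are determined by $F(0)=1$ and
$$F(k+1)=F(k)+\sum_{j=1}^kb_j(k)_jF(k-j).\tag{2.4}$$
A positive sequence $F$ satisfies (2.4) for $0\le k\le N$ exactly when $g(k)=F(k)/F(k+1)$ is a fixed point of the map
$$\Phi g(k)=1-\sum_{j=1}^kb_j(k)_j\,g(k)g(k-1)\cdots g(k-j),\qquad0\le k\le N.$$

For a function $g$ on $\{0,\dots,M\}$, write $g(k)=\sum_{l\le M}g_l\binom kl$ and define
$$[g]_M=\sum_{l\le M}|g_l|\binom Ml.$$
This norm dominates $\max|g|$, and it equals $g(M)$ when all $g_l\ge0$. Each of the functions
$$\binom ki\binom kl,\qquad\binom{k+i}l,\qquad(k)_j\binom{k-j}l=\frac{(l+j)!}{l!}\binom k{l+j}$$
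is a nonnegative combination of the basis functions. For the first, count pairs of subsets according to their union; for the second, use Vandermonde's identity. By the triangle inequality, for $0\le i\le j\le N$,
$$[gh]_M\le[g]_M[h]_M,\qquad[g(\cdot+i)]_{N-j}\le[g]_N,\qquad[(\cdot)_j\,g(\cdot-j)]_N\le(N)_j[g]_{N-j}.$$
In the last inequality the function on the left is zero for $k<j$. Consequently the $j$th term of $\Phi g$ has norm at most $|b_j|N^j[g]_N^{j+1}$. If $[g-1]_N\le1/2$, then
$$[\Phi g-1]_N\le12\sum_{j\ge1}\Big(\frac{12\varepsilon N}\lambda\Big)^j\le12\sum_{j\ge1}25^{-j}=\frac12.$$

By Brouwer's theorem, $\Phi$ has a fixed point $g$ with $[g-1]_N\le1/2$. It is positive, so it generates a positive solution of (2.4) with $F(0)=1$. That solution is unique, and $\nu_0=G(0)>0$. Thus $\nu_0,\dots,\nu_{N+1}>0$ and $g=f$.

Finally, $\Delta^jf(k)=\sum_{l\ge j}f_l\binom k{l-j}$ and $\binom k{l-j}\binom{N-k}j\le\binom Nl$. Hence $|\Delta^jf(k)|\le\frac12\binom{N-k}j^{-1}$, which implies (2.3). ∎

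The next lemma is a standard Fourier estimate for signed compound Poisson measures. We include the proof because the dependence on $r$ matters here.

**Lemma 2.3.** *We have $|\nu_k|\le Cs^{-1}e^{-\psi_\lambda(x)/8}$, and hence $\|\nu\|\le C$. If (1.5) holds, then $\|\mathcal L(W)-\nu\|\le C^r\mathcal E_r(\lambda,\varepsilon)$.*

**Proof.** Let $u=e^{t+i\theta}-1$ with $|t|\le1$ and $|\theta|\le\pi$. Then $|u|\le4$ and $\log|G(1+u)|\le\lambda\operatorname{Re}u+2\varepsilon\lambda|u|^2$. Moreover,
$$\operatorname{Re}u+10\varepsilon|u|^2=(e^t-1)+10\varepsilon(e^t-1)^2-(1-20\varepsilon)e^t(1-\cos\theta)\le t+2t^2-c\theta^2.\tag{2.5}$$
Cauchy's formula gives $|\nu_k|\le Cs^{-1}e^{-tx+2\lambda t^2}$. Taking for $t$ the point of $[-1,1]$ nearest to $x/(4\lambda)$ proves the first claim.

For the second, put $\Lambda=2\lambda\varepsilon^r|2u|^{r+1}$. Then $\Lambda\le8\varepsilon\lambda|u|^2$, so (1.5) and (2.5) give
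$$|\mathbb E(1+u)^W-G(1+u)|\le\Lambda\exp\{\lambda t+2\lambda t^2-c\lambda\theta^2\}.$$
Take $t=\pm1/s$ with the sign of $x$. Since $|u|\le3(1/s+|\theta|)$,
$$|\mathbb P(W=k)-\nu_k|\le C^r\lambda\varepsilon^re^{-|x|/s}\int_{-\pi}^\pi(s^{-1}+|\theta|)^{r+1}e^{-c\lambda\theta^2}d\theta.$$
The integral is at most $C^rs^{-1}(1\wedge r/\lambda)^{(r+1)/2}$. For $\lambda\le r$ this follows by bounding the integrand, and for $\lambda>r$ from the moments of the normal distribution. Now multiply by $\omega_k$ and sum over $k$. ∎

**The death rate.** The polynomial $T(k)=\gamma\beta(k+1)/(k+1)$ has degree at most $r-1$ and agrees with $f$ at $k_0,\dots,k_0+r-1$. Thus $R=f-T$ vanishes at these $r$ consecutive integers, and $\Delta^rR=\Delta^rf$. Summing $r$ times, in either direction, bounds $|R(k)|$ by $\big|\binom{k-k_0}r\big|\max|\Delta^rf|$. By (2.2) and (2.3), for $0\le k\le m$,
$$|f(k)-T(k)|\le\tfrac12(2/N)^r|(k-k_0)_r|\le\tfrac12(2m/N)^r\le\tfrac1{250}.\tag{2.6}$$
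The same argument, applied to $\Delta R$, gives $|\Delta R|\le(r/N)(2m/N)^{r-1}\le1/N$ on $\{0,\dots,m-1\}$. Hence $|\Delta T|\le2/N$ there, and
$$\gamma\{\beta(k+1)-\beta(k)\}=T(k)+k\,\Delta T(k-1)\ge0.49-2m/N>0,\qquad0\le k<m.$$
So $\beta$ is strictly increasing and $\pi$ is well defined.

Define $h$ on $\{0,\dots,m\}$ by $h(k_0)=0$ and $\Delta h=\log(f/T)$. Then $\pi$ is the normalization of $\tilde\pi_k=\nu_ke^{h(k)}$, $0\le k\le m$. By (2.6),
$$|\Delta h(k)|\le2(2/N)^r|(k-k_0)_r|\le1.\tag{2.7}$$

**The error on $\{0,\dots,m\}$.** We claim that
$$\Sigma:=\sum_{k=0}^m\omega_k\nu_k|h(k)|e^{|h(k)|}\le C^r\mathcal E_r(\lambda,\varepsilon).\tag{2.8}$$

Suppose first that $\lambda\le r$, so that $k_0=0$. By (2.7), $|h(k)|\le k$ and $|h(k)|\le2(2/N)^r(k)_{r+1}/(r+1)$. We have $\nu_0\le1$ by (1.2), so Lemma 2.2 gives $\nu_k\le(4\lambda)^k/k!$. Also $\omega_k\le(r+1)2^k$. Therefore
$$\Sigma\le2(2/N)^r\sum_{k\ge0}(k)_{r+1}\frac{(8e\lambda)^k}{k!}=2(2/N)^r(8e\lambda)^{r+1}e^{8e\lambda}\le\lambda(C\varepsilon)^r.$$

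Suppose next that $\lambda>r$, and put $y=|x|+2r\le2m$. By (2.7), $|h(k)|\le2(2/N)^ry^{r+1}$. Since $2y\le N$, and since $|x|$, $\lambda$ and $r$ are all at most $N/250$, it follows that
$$|h(k)|\le\frac{4y^2}N\le\frac{8x^2+32r^2}N\le\frac{\psi_\lambda(x)}{16}+r.$$
Lemmas 2.1 and 2.3 now give $\Sigma\le C^rN^{-r}(r\lambda)^{(r+1)/2}\le C^r\mathcal E_r(\lambda,\varepsilon)$. This proves (2.8).

**The tail.** Put $\rho=m/(4\lambda)$. By (2.2), $\rho\ge25$, $1/\rho\le C\varepsilon$ and $\rho+1\le1/(2\varepsilon)$. On $|z|=\rho$ we have $|\log G(z)|\le2\lambda(\rho+1)\le m$, so $|\nu_k|\le e^m\rho^{-k}$. Since $m\ge r+\lambda$,
$$\sum_{k>m}\omega_k|\nu_k|\le Cme^m\rho^{-m-1}\le C\lambda(e/\rho)^m\le\lambda(C\varepsilon)^re^{-\lambda}\le C^r\mathcal E_r(\lambda,\varepsilon).$$
The last step uses $(\lambda/r)^r\le e^\lambda$.

**Conclusion.** We have shown that $\|\tilde\pi-\nu\|\le C^r\mathcal E_r(\lambda,\varepsilon)$. This is at most $r(C\varepsilon)^r$, and hence at most $1/2$ when $c_0$ is small. So $Z\ge1/2$ and $\|\pi\|\le C$, and (1.3) follows from (2.1).

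Next, $\log(\pi_k/\nu_k)=h(k)-\log Z$. Here $|\log Z|\le2\|\tilde\pi-\nu\|$, and (2.7) gives $|h(k)|\le2(2/N)^r(|x|+2r)^{r+1}$ in both cases. This proves (1.4). The last assertion of the theorem follows from (1.3) and Lemma 2.3. ∎

### 2.2. The proof of Corollary 1.2.

For (a), apply Theorem 1.1 to the series (1.2) truncated at $j=r$. Condition (1.5) holds because $|\sum_{j>r}a_ju^j|\le2\lambda\varepsilon^r|u|^{r+1}$ for $|u|\le4$.

For (b), we use an induction in the style of Dobrushin (1996). For a set $U$ of vertices, put $Z(U)=\mathbb E\prod_{j\in U}(1+uX_j)$, where $|u|\le1/(12Dp)$. We show by induction on $|U|$ that $Z(U)\ne0$ and
$$|Z(U)/Z(U\setminus i)-1|\le4p_i|u|\le1/(2D),\qquad i\in U.\tag{2.9}$$
Expand the product, and sort the subsets containing $i$ according to the connected component $A$ of $i$. With $\bar A$ denoting $A$ together with its neighbours, this gives
$$Z(U)=Z(U\setminus i)+\sum_{\substack{i\in A\subset U\\A\text{ connected}}}u^{|A|}\Big(\mathbb E\prod_{j\in A}X_j\Big)Z(U\setminus\bar A).$$
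By the induction hypothesis,
$$|Z(U\setminus\bar A)/Z(U\setminus i)|\le(1-1/(2D))^{-D|A|}\le2^{|A|}.$$
At most $(eD)^{l-1}$ connected sets of size $l$ contain $i$ [Borgs, Chayes, Kahn & Lovász (2013)]. The left side of (2.9) is therefore at most
$$2p_i|u|\sum_{l\ge1}(2eDp|u|)^{l-1}\le4p_i|u|,$$
which completes the induction.

Adding the vertices one at a time gives $|\log\mathbb E(1+u)^W|\le8\lambda|u|$. By Cauchy's estimate, $|a_j|\le8\lambda(12Dp)^{j-1}\le\lambda(96Dp)^{j-1}$ for $j\ge2$. ∎

### 2.3. The proof of Theorem 1.3.

Take $\mu=\mathbb EW$ and $s=1+\sigma$, and put $V=\sigma^2/B^2$, $\tau=1/200$ and $\eta=\tau/20$. Since $V\ge r/c_0$, we may assume that $V$ exceeds any given absolute constant. Write
$$\log\mathbb Ee^{\zeta(W-\mu)/B}=V\phi(\zeta).$$
Then $\phi(\zeta)=\zeta^2/2+\cdots$ has real coefficients of modulus at most $1$. Let $\phi_r$ be its Taylor polynomial of degree $r$. For $|\zeta|\le2\tau$,
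$$|\phi''(\zeta)-1|\le\tfrac18,\qquad|\phi_r''(\zeta)-1|\le\tfrac18,\qquad|\phi(\zeta)-\phi_r(\zeta)|\le2|\zeta|^{r+1}.\tag{2.10}$$
Define the entire function
$$q(x)=\frac1{2\pi iB}\int_{-i\tau}^{i\tau}e^{V\phi_r(\zeta)-x\zeta/B}\,d\zeta,$$
which is real on the real line. We need the saddle point approximation of Daniels (1954) for complex arguments.

**Lemma 2.4.** *For complex $y$ with $|y|\le\eta$,*
$$q(BVy)=\frac{1+\chi(y)}{\sigma\sqrt{2\pi}}\,e^{-VI(y)},$$
*where $I$ and $\chi$ are analytic and real on the real axis, $I(0)=0$, $|I'(y)-y|\le|y|/4$ and $|\chi(y)|\le1/2$.*

**Proof.** By (2.10), the map $\zeta\mapsto y+\zeta-\phi_r'(\zeta)$ is a contraction of the disc $|\zeta|\le2|y|$. Its fixed point $\zeta_y$ is analytic in $y$, solves $\phi_r'(\zeta_y)=y$ and satisfies $|\zeta_y-y|\le|y|/4$. Put $I(y)=y\zeta_y-\phi_r(\zeta_y)$, so that $I'(y)=\zeta_y$. For $|\zeta|\le2\tau$,
$$\phi_r(\zeta)-y\zeta=-I(y)+\tfrac12(\zeta-\zeta_y)^2+E(\zeta),\qquad|E(\zeta)|\le\tfrac1{16}|\zeta-\zeta_y|^2.$$

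Move the contour to the segment $\zeta_y+it$, $|t|\le\tau$, joined to $\pm i\tau$ by straight lines. On the joining lines, $\zeta-\zeta_y$ is within $\tau/10$ of $\pm i\tau$, so the integrand has modulus at most $|e^{-VI(y)}|e^{-V\tau^2/4}$. On the main segment,
$$\int_{-\tau}^\tau e^{-Vt^2/2}|e^{VE}-1|\,dt\le\int_{\mathbb R}\big(e^{-7Vt^2/16}-e^{-Vt^2/2}\big)dt\le0.07\sqrt{2\pi/V}.$$
Since $B\sqrt V=\sigma$, the claim follows for large $V$. ∎

**The death rate.** Put $\rho=\eta BV/4$. Lemma 2.4 and Cauchy's estimate for $\log(1+\chi)$ give
$$|(\log q)'(x)|\le(2\eta+C/V)/B\le1/(8B),\qquad|x|\le2\rho.$$
Thus $f(x)=q(x-1)/q(x)$ is analytic on the disc $|x|\le\rho$, and $|f-1|\le1/(4B)$ there. Let $T$ be its Taylor polynomial of degree $r-1$ at $0$. For real $x$ with $|x|\le\rho/2$, we have $|f-T|\le(2B)^{-1}(|x|/\rho)^r$. Hence $T\ge1/2$ there, and
$$|\log(f(x)/T(x))|\le B^{-1}(|x|/\rho)^r.\tag{2.11}$$

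Put $L=\eta\rho/128$, a fixed multiple of $\sigma\sqrt V$, so that $L\ge\sigma\ge1$. Let $J=\{k:|k-\mu|\le L\}$, and let $\pi\in\mathcal P_r$ be the law on $J$ with $\beta(k)=T(k-\mu)$. It depends only on $B$ and $\kappa_1,\dots,\kappa_r$. It is the normalization of $\tilde\pi_k=q(x)e^{h(k)}$, $k\in J$, where $h(\lfloor\mu\rfloor)=0$ and $h(k)-h(k-1)=\log(f(x)/T(x))$.

Since $r\ge2$ and $B\rho=\eta\sigma^2/4$, (2.11) gives, for $k\in J$,
$$|h(k)|\le\frac{(|x|+1)^{r+1}}{B\rho^r}\le\frac{2L}\rho\cdot\frac{4(|x|+1)^2}{\eta\sigma^2}\le1+\frac{x^2}{8\sigma^2}.$$
By Lemma 2.4, $0<q(x)\le C\sigma^{-1}e^{-3x^2/(8\sigma^2)}$ for $k\in J$, and $q(x)\ge c/\sigma$ for $|x|\le\sigma$. It follows that $Z\ge c$ and $\|\pi\|\le C$. Lemma 2.1 with $v=\sigma^2$ gives
$$\sum_{k\in J}\omega_k|\tilde\pi_k-q(x)|\le\frac{C^r(r\sigma^2)^{(r+1)/2}}{B\rho^r}\le(Cr/V)^{(r-1)/2}.\tag{2.12}$$

**Comparison with $\mathcal L(W)$.** Since $\phi(\zeta)\le\zeta^2$ for real $|\zeta|\le\tau$, Chernoff's bound gives $\mathbb P(W\notin J)\le2e^{-cV}$. By the Cauchy–Schwarz inequality,
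$$\sum_{k\notin J}\omega_k\mathbb P(W=k)\le Ce^{-cV}.\tag{2.13}$$
For $k\in J$, Fourier inversion gives $\mathbb P(W=k)-q(x)=U_k+U_k'$, where
$$U_k=\frac1{2\pi iB}\int_{-i\tau}^{i\tau}\big(e^{V\phi(\zeta)}-e^{V\phi_r(\zeta)}\big)e^{-x\zeta/B}d\zeta,\qquad U_k'=\frac1{2\pi}\int_{\tau/B\le|t|\le\pi}\mathbb Ee^{itW}e^{-ikt}dt.$$
Parseval's identity gives $\sum_k|U_k'|^2\le S^2$. Also $\sum_{k\in J}\omega_k^2\le C\sigma V^{3/2}\le C\sigma^4$. Hence
$$\sum_{k\in J}\omega_k|U_k'|\le C\sigma^2S.\tag{2.14}$$

In $U_k$, move the contour to $\operatorname{Re}\zeta=\pm V^{-1/2}$, with the sign of $x$, using two horizontal segments. By (2.10), on the new contour $V\operatorname{Re}\phi$ and $V\operatorname{Re}\phi_r$ are both at most $1-7Vt^2/16$, where $t=\operatorname{Im}\zeta$. Therefore
$$|U_k|\le\frac{CV}Be^{-|x|/\sigma}\int_{\mathbb R}(V^{-1/2}+|t|)^{r+1}e^{-7Vt^2/16}dt+\frac C\sigma e^{-cV}\le\frac{(Cr/V)^{(r-1)/2}}\sigma e^{-|x|/\sigma}+\frac C\sigma e^{-cV}.$$
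As $\sum_{k\in J}\omega_k\le C\sigma V$, we obtain
$$\sum_{k\in J}\omega_k|U_k|\le(Cr/V)^{(r-1)/2}+CVe^{-cV}.\tag{2.15}$$
Finally, $Ve^{-cV}\le(Cr/V)^{(r-1)/2}$. Adding (2.12)–(2.15) and applying (2.1) proves (1.6). ∎

### 2.4. The proof of Theorem 1.6.

The lower bound uses the Borsuk–Ulam theorem, as in the theory of nonlinear widths of DeVore, Howard & Micchelli (1989). We construct an $r$-dimensional sphere of Poisson binomial laws in which antipodal laws are far apart.

Put $\ell=r+1$ and $M=\lfloor n/\ell\rfloor\ge n/(2\ell)$. Let $P_0$ be the monic Chebyshev polynomial of degree $\ell$ for the interval $[1/2,1]$. It takes the values $\pm2\cdot8^{-\ell}$ alternately at $\ell+1$ points of that interval. For $v\in\mathbb R^\ell$ with $\sum_j|v_j|=8^{-\ell}$, the polynomial
$$P_0(y)+\sum_{j=1}^\ell v_jy^{\ell-j}$$
has the same signs at these points. It therefore has simple zeros $y_1(v)<\dots<y_\ell(v)$ in $(1/2,1)$, and they depend continuously on $v$.

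Let $\mathbf p(v)\in[p/2,p]^n$ contain each $py_i(v)$ exactly $M$ times, with the remaining coordinates equal to $p$. By the Borsuk–Ulam theorem, $\Theta(\mathbf p(v))=\Theta(\mathbf p(-v))$ for some $v$, which we now fix. The scheme gives the same approximation to both laws. By the triangle inequality, it suffices to bound their distance from below.

Let $\varphi_\pm$ be the characteristic functions of $P_{\mathbf p(\pm v)}$. Put $u=e^{it}-1$, where
$$0\le t\le t_0:=\tfrac12\Big(1\wedge\sqrt{\ell/(np)}\Big).$$
Then $|pu|\le1/4$ and $|\varphi_+(t)|^2\ge(1-pt^2)^n\ge e^{-\ell}$. The polynomials $Q_\pm(u)=\prod_i(1+py_i(\pm v)u)$ satisfy
$$Q_+(u)-Q_-(u)=2A(u),\qquad A(u)=\sum_{j=1}^\ell v_j(-pu)^j.$$
We also have $(3/4)^\ell\le|Q_+(u)|\le(5/4)^\ell$ and $|2A(u)/Q_+(u)|\le1/2$. Thus $\varphi_-=\varphi_+e^g$, where
$$g(t)=M\log\{1-2A(u)/Q_+(u)\},\qquad|g(t)|\ge M(4/5)^\ell|A(u)|.$$

Apply Lagrange interpolation to $A$ at the points $u_l=e^{ilt_0/\ell}-1$, $0\le l\le\ell$. They satisfy $|u_l|\le t_0$ and $|u_l-u_{l'}|\ge|l-l'|t_0/(2\ell)$. Comparing coefficients of $u^j$ gives
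$$|v_j|p^j\le\max_l|A(u_l)|\sum_{l=0}^\ell\frac{2^\ell t_0^{\ell-j}}{l!\,(\ell-l)!\,(t_0/2\ell)^\ell}\le(8e)^\ell t_0^{-j}\max_l|A(u_l)|.$$
Some $|v_j|$ is at least $8^{-\ell}/\ell$. Hence, with $c\le1$,
$$\max_{t\le t_0}|g(t)|\ge\delta:=c^\ell M(pt_0)^\ell,$$
and $\delta\le npt_0^2/\ell\le1$. Since $g$ is continuous and $g(0)=0$, there is $t\le t_0$ with $|g(t)|=\delta$. At this point $|e^{g(t)}-1|\ge\delta/4$, so
$$|\varphi_+(t)-\varphi_-(t)|\ge e^{-\ell}\delta/4\ge c^r\mathcal E_r(np,p).$$
The left side is at most $2d_{TV}(P_{\mathbf p(v)},P_{\mathbf p(-v)})$, and also at most $t_0\,d_W(P_{\mathbf p(v)},P_{\mathbf p(-v)})$. As $1/t_0\ge(1+\sqrt{np})/\sqrt\ell$, this proves (1.9).

For the converse, note that $np/4\le\sigma^2\le\lambda\le np$ and $\lambda\ge np/2$ throughout the cube. We use the constructions from the proof of Theorem 1.5, with $\varepsilon=p$.

* If $p\le c_0$ and $r\le c_0n/2$, the construction of Case 1 applies on the whole cube. It depends only on $\Theta=(\lambda_1,\dots,\lambda_r)$.
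* If $p\le c_0$ and $r>c_0n/2$, use $\mathcal L(W\mid W\le r)$. It depends only on $\Theta=(\mathbb P(W=k)/\mathbb P(W=0))_{1\le k\le r}$. Here $np\le2r$, and as in (1.8) both errors are at most $(np)^{r+1}/r!\le np\,(2ep/c_0)^r$.
* If $p>c_0$, use the construction of Case 3. It depends only on $\Theta=(\kappa_1,\dots,\kappa_r)$.

In each case $\Theta$ is continuous and determines the approximation, including its support. The error in $d_{1+\sqrt{np}}$ is at most $C^r\mathcal E_r(np,p)$. ∎
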